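\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}

\title{Sharp Bounds for Color-Avoiding Monotone Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_k(n;r,s)$ be the least $N$ for which every $r$-coloring of the $k$-subsets of $[N]$ has a tight monotone path of length $n$ with at most $s$ colors. Mulrenin, Pohoata, and Zakharov bounded the tower height of this function for $s>r/2$, and Choi, Lee, and Tran determined it when $r$ is sufficiently large in terms of $s$.

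We determine the tower height for all $k$ and all $r>s$. We also find the top of the tower up to a constant factor when $k\geq\max\{3s,s^2-s\}+2$, and already when $k\geq 3s+2$ if a single color is to be avoided. For $r=3$ and $s=2$ we do so in every uniformity $k\geq3$; in particular, $A_3(n;3,2)=\Theta(n^3)$.
\end{abstract}

\section{Introduction}

\subsection{Background}

Write $[N]=\{1,\dots,N\}$, and let $[N]^{(k)}$ be the family of its $k$-subsets. Vertices $v_1<\dots<v_{n+k-1}$ span a \emph{tight monotone path of length $n$}, whose edges are $e_i=\{v_i,\dots,v_{i+k-1}\}$ for $i\in[n]$. All paths in this paper are of this kind. Fox, Pach, Sudakov, and Suk~\cite{FPSS12} studied the least $N=MS_k(n;r)$ which forces a monochromatic path of length $n$ in every $r$-coloring of $[N]^{(k)}$. The cases $k=2$ and $k=3$ go back to Erd\H{o}s and Szekeres~\cite{ES35}. In higher uniformity the answer involves the \emph{tower function}, given by $T_0(m)=m$ and $T_{h+1}(m)=2^{T_h(m)}$. Throughout, $n$ tends to infinity, and implied constants may depend on all the other parameters.

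\begin{theorem}[Moshkovitz--Shapira, 2014 \cite{MS14}]\label{MS}
For all $k\geq3$ and $r\geq2$, we have $MS_k(n;r)=T_{k-2}(\Theta(n^{r-1}))$.
\end{theorem}

Our aim is a theorem of the same precision for paths which may use several colors.

\begin{definition}
For $k\geq2$ and $r>s\geq1$, let $A_k(n;r,s)$ be the least $N$ such that, in every $r$-coloring of $[N]^{(k)}$, some path of length $n$ receives at most $s$ colors.
\end{definition}

The graph case was introduced by Loh~\cite{Loh15}. By his work and that of Gowers and Long~\cite{GL21}, $A_2(n;3,2)$ lies between $\Omega(n^{3/2})$ and $O(n^{2-\varepsilon})$ for some $\varepsilon>0$. The first results for hypergraphs were obtained using dominating sets in majority tournaments.

\begin{theorem}[Mulrenin--Pohoata--Zakharov, 2025 \cite{MPZ25}]\label{MPZ}
There is an absolute constant $C$ such that, for $n\geq k\geq3$ and $r>s>r/2$,
\[
A_k(n;r,s)\leq T_{k-3}\left(n^{C\binom rs^2\log\binom rs}\right).
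\]
Moreover, $A_3(n;3,2)\leq n^9$.
\end{theorem}

These authors asked whether the height $k-3$ is correct. Choi, Lee, and Tran recently showed that in general it is not, and they found the correct height when there are many colors.

\begin{theorem}[Choi--Lee--Tran, 2026 \cite{CLT26}]\label{CLT}
Let $k\geq2$, $r>s\geq2$, and $h=\lceil (k-1)/s\rceil-1$. For large $n$, we have $A_k(n;r,s)\leq T_h(n^{r^s})$. If $r$ is sufficiently large in terms of $s$, then also $A_k(n;r,s)\geq T_h(n^{\gamma_s(r)})$, where $\gamma_s(r)>0$ tends to infinity with $r$.
\end{theorem}

This leaves two things undetermined: the height when $r$ is close to $s$, as in the original problem of avoiding one color out of three, and the power of $n$ at the top of the tower.

\subsection{Our results}

From now on, we write
\begin{equation}\label{param}
k-1=hs+t\quad\text{with }1\leq t\leq s,\qquad\text{and}\qquad \alpha=\binom{r-s+t}{t}-1.
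\end{equation}
Thus $h$ has the same meaning as in Theorem~\ref{CLT}. We begin with the polynomial range $h=0$. Let $C(r,s,t)$ denote the \emph{covering number}, the least size of a family of $s$-subsets of $[r]$ such that every $t$-subset of $[r]$ lies in one of them.

\begin{theorem}\label{poly}
For $2\leq k\leq s+1$ and $r>s$,
\[
\Omega\left(n^{\binom r{k-1}/\binom s{k-1}}\right)\leq A_k(n;r,s)\leq O\left(n^{C(r,s,k-1)}\right).
\]
In particular, $A_{s+1}(n;r,s)=\Theta\big(n^{\binom rs}\big)$.
\end{theorem}

The exponents also agree whenever a Steiner system with parameters $(k-1,s,r)$ exists, and by R\"odl's theorem~\cite{Rodl85} their ratio tends to $1$ as $r\to\infty$. For $s>r/2$, splitting $[r]$ into four nearly equal parts shows that $C(r,s,2)\leq6$. So in uniformity three, the exponent in Theorem~\ref{MPZ} can always be replaced by $6$.

Our second result gives the tower height with no restriction on the number of colors.

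\begin{theorem}\label{height}
For all $k\geq s+2$, $r>s$, and $n\geq16s$,
\[
T_h\left(\left\lfloor \frac{n}{8s}\right\rfloor\right)<A_k(n;r,s)\leq T_h\big(O(n^{\alpha})\big).
\]
If $q=\lfloor r/(s+1)\rfloor>s$, then also $A_k(n;r,s)\geq T_h(\Omega(n^{\beta}))$ with $\beta=\binom qt/\binom st$.
\end{theorem}

Hence, for fixed $s$, the exponent at the top always has order $r^t$. Also, among the triples with $k\geq4$ and $r>s>r/2$, the height in Theorem~\ref{MPZ} is correct for $(k,r,s)=(4,3,2)$ and for no other.

Our main result is that the upper bound in Theorem~\ref{height} is sharp in a wide range.

\begin{theorem}\label{sharp}
We have
\[
A_k(n;r,s)=T_h\big(\Theta(n^{\alpha})\big)
\]
in each of the following cases:
\begin{itemize}
\item[(i)] $h\geq3$ and $h+t\geq s$;
\item[(ii)] $h\geq3$ and $r=s+1$;
\item[(iii)] $h\geq1$, $r=3$, and $s=2$.
\end{itemize}
\end{theorem}

Case (i) includes all $r>s$ and $k\geq\max\{3s,s^2-s\}+2$, and for $s=1$ the formula is that of Theorem~\ref{MS}. Case (ii) says that $A_k(n;s+1,s)=T_h(\Theta(n^t))$ for all $k\geq3s+2$. For $r=3$ and $s=2$, Theorems~\ref{poly} and~\ref{sharp} give
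\[
A_3(n;3,2)=\Theta(n^3),\qquad A_{2h+2}(n;3,2)=T_h(\Theta(n)),\qquad A_{2h+3}(n;3,2)=T_h(\Theta(n^2))
\]
for all $h\geq1$.

The condition $h+t\geq s$ in (i) cannot be weakened to $h+t\geq s-1$: for every $h$, the formula is false for some parameters with $h+t=s-1$ (Remark~\ref{failure}). We do not know whether the condition $h\geq3$ is needed.

Our upper bound refines the block compression of Choi, Lee, and Tran. The proof of Theorem~\ref{sharp} also borrows their idea of forcing the local patterns of a stepping-up sequence to be periodic and then passing to one residue class. They force periodicity by recording the patterns in the colors, which requires a large palette. We instead turn each failure of periodicity into $s+1$ distinct colors on consecutive edges, so that no additional colors are needed.

\subsection{Organization}

Section~\ref{prelim} collects our tools. The upper bounds are proved together in Section~\ref{supper}. The lower bounds in Theorems~\ref{poly}, \ref{height}, and~\ref{sharp} are proved in Sections~\ref{spoly}, \ref{sheight}, and~\ref{ssharp}, respectively. Section~\ref{conclusion} discusses what remains open.

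\section{Preliminaries}\label{prelim}

\subsection{Down-sets}

The following is the Moshkovitz--Shapira extension~\cite{MS14} of an argument of Seidenberg~\cite{Seid59}.

\begin{lemma}\label{down}
Let $\cP$ be a finite poset with $D$ down-sets, and let $\Phi:[N]^{(g+1)}\to\cP$ satisfy
\[
\Phi(v_1,\dots,v_{g+1})\not\leq\Phi(v_0,\dots,v_g)\qquad\text{for all }v_0<\dots<v_{g+1}.
\]
Then $N\leq|\cP|$ if $g=0$, and $N\leq T_{g-1}(D)$ if $g\geq1$.
\end{lemma}

\begin{proof}
If $g=0$, then $\Phi$ is injective. Otherwise, let $\Phi'(v_1,\dots,v_g)$ be the down-set generated by the elements $\Phi(v_0,\dots,v_g)$ with $v_0<v_1$. Then $\Phi(v_1,\dots,v_{g+1})$ lies in $\Phi'(v_2,\dots,v_{g+1})$ but not in $\Phi'(v_1,\dots,v_g)$. So $\Phi'$ satisfies the hypothesis with $g-1$ in place of $g$, for the poset of down-sets ordered by inclusion. That poset has $D$ elements and at most $2^D$ down-sets, and the lemma follows by induction.
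\end{proof}

For $Q\geq2$, the grid $[n]^Q$ has at most $2^{2n^{Q-1}}$ down-sets, since it is a union of $n^{Q-2}$ copies of $[n]^2$, each with $\binom{2n}n\leq4^n$ down-sets.

\subsection{Rankings}

For positive integers $x$ and $y$, let $\delta(x,y)$ be the position of the most significant binary digit in which $x-1$ and $y-1$ differ. The last digit has position $1$, and $\delta(x,x)=0$. Thus $\delta(x,y)\leq m$ for $x,y\in[2^m]$.

Call a sequence of nonnegative integers a \emph{ruler sequence} if between any two equal positive terms there is a larger term. We use the basic fact behind the stepping-up lemma of Erd\H{o}s and Hajnal~\cite{EHR65}:
\begin{equation}\label{ruler}
\text{if $(x_i)$ is weakly monotone, then $(\delta(x_i,x_{i+1}))$ is a ruler sequence.}
\end{equation}
Indeed, as long as no digit above position $j$ changes, digit $j$ is monotone and can change only once. For a path on $v_1<v_2<\cdots$, we write $\delta_i=\delta(v_i,v_{i+1})$. These terms are positive, so every block of consecutive $\delta_i$ has a unique maximum.

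We need a local version of the ruler property. Apart from the role of zero, it is a notion studied in~\cite{KNS15}.

\begin{definition}
A sequence $(a_i)$ of nonnegative integers is an \emph{$s$-ranking} if it has no $s$ consecutive zeros and, whenever $a_i=a_j>0$ with $0<j-i\leq s$, some term between them is larger. A term is an \emph{$s$-peak} if it has at least $s$ terms on each side and is strictly larger than all other terms within distance $s$.
\end{definition}

In particular, a $1$-ranking is a sequence of positive integers in which consecutive terms differ. Peaks are useful for the following reason. Suppose that the edge $e_i$ of a path determines numbers $a_i,\dots,a_{i+s}$. We say that we \emph{color by the maximum} if $e_i$ receives the position, in $[s+1]$, of the first largest of these numbers. Then
\begin{equation}\label{peak}
\text{if $a_j$ is an $s$-peak, the edges $e_{j-s},\dots,e_j$ receive $s+1$ distinct colors.}
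\end{equation}

The next lemma takes a logarithm of the range of an $s$-ranking, at the price of looking exactly $s$ terms further ahead. For $s=1$, it is a form of the color reduction of Cole and Vishkin~\cite{CV86}.

\begin{lemma}\label{reduce}
Let $(a_i)$ be an $s$-ranking. Put $b_i=\max\{a_i,\dots,a_{i+s-1}\}$ and
\[
a_i'=\begin{cases}2\delta(b_i,b_{i+1})-1&\text{if }b_i>b_{i+1},\\ 2\delta(b_i,b_{i+1})&\text{otherwise.}\end{cases}
\]
\begin{itemize}
\item[(a)] The $b_i$ are positive, and no $s+1$ consecutive ones are equal.
\item[(b)] If $b_i<b_{i+1}=\dots=b_j>b_{j+1}$, then $j=i+s$ and $a_j$ is an $s$-peak.
\item[(c)] The sequence $(a_i')$ is an $s$-ranking, and $a_i'$ depends only on $a_i,\dots,a_{i+s}$. If all $a_i$ are at most $4\cdot2^m$, where $m\geq2$ is an integer, then all $a_i'$ are at most $4m$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Positivity is clear. Suppose that $b_i=\dots=b_{i+s}$, and choose $j$ with $i\leq j<i+s$ and $a_j=b_i$. Then $b_{j+1}=a_j$, so the value $a_j$ recurs within $s$ steps with nothing larger in between, a contradiction.

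(b) The first inequality says that $a_{i+s}$ exceeds the $s$ terms before it, and the last says that $a_j$ exceeds the $s$ terms after it. If $j<i+s$, each of these two terms would exceed the other. By (a), we also have $j\leq i+s$. So $j=i+s$, and $a_j$ is an $s$-peak.

(c) By (a), there are no $s$ consecutive zeros. Suppose that $a_i'=a_j'>0$ with $0<j-i\leq s$. By parity, the steps of $(b_i)$ at $i$ and at $j$ go in the same direction. If some step between them went in the opposite direction, an ascent would be followed by a descent fewer than $s$ steps later, contrary to (b). Hence $b_i,\dots,b_{j+1}$ is weakly monotone, and~\eqref{ruler} gives a larger term between $a_i'$ and $a_j'$. Finally, $a_i'\leq2(m+2)\leq4m$.
\end{proof}

By (b), if $(a_i)$ has no $s$-peak, then $(b_i)$ is first weakly decreasing and then weakly increasing. Together with (a), this gives the following.

\begin{corollary}\label{nopeak}
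If an $s$-ranking has terms at most $M$ and no $s$-peak, then $(b_i)$ has at most $2sM$ terms.
\end{corollary}

Starting from $(\delta_i)$ and applying Lemma~\ref{reduce}(c) $h-1$ times, we also obtain the following.

\begin{corollary}\label{iterate}
Let $h\geq1$, $m\geq2$, and $N=T_h(m)$. There is a function $\rho:[N]^{((h-1)s+2)}\to\{0,\dots,4m\}$ such that, for all $v_1<v_2<\cdots$ in $[N]$, the numbers $a_i=\rho(v_i,\dots,v_{i+(h-1)s+1})$ form an $s$-ranking.
\end{corollary}

By~\eqref{param}, the $k$-set $e_i$ determines the $s+t$ terms $a_i,\dots,a_{i+s+t-1}$ of this ranking.

\subsection{Periodic words}

A word $w_1\cdots w_L$ has \emph{period} $p$ if $w_i=w_{i+p}$ for all $1\leq i\leq L-p$.

\begin{theorem}[Fine--Wilf, 1965 \cite{FW65}]\label{FW}
If a word of length at least $p+p'-\gcd(p,p')$ has periods $p$ and $p'$, then it has period $\gcd(p,p')$.
\end{theorem}

\section{The upper bounds}\label{supper}

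As in~\cite{CLT26}, we group the vertices into blocks. The saving comes from the edges which meet fewer blocks than the others: their colors will affect only the constant factor.

\begin{proposition}\label{upper}
Let $1\leq p\leq s<r$. Write $k-1=gp+\tau$ with $1\leq\tau\leq p$, and put $Q=C(r-p+\tau,\,s-p+\tau,\,\tau)$. Then $A_k(n;r,s)=O(n^Q)$ if $g=0$, and $A_k(n;r,s)\leq T_g(O(n^{Q-1}))$ if $g\geq1$.
\end{proposition}

\begin{proof}
Consider an $r$-coloring of $[N]^{(k)}$ in which every path of length $n$ receives more than $s$ colors. Take $N'=\lfloor N/p\rfloor$ disjoint intervals of $p$ vertices, and identify these blocks with $[N']$. For $J\in[N']^{(g+2)}$, consider the first $p$ edges of the path spanned by the union of the blocks in $J$. The first $p-\tau$ of them lie in the first $g+1$ blocks, and so they depend only on the set $J^-=J\setminus\{\max J\}$.

For each $I\in[N']^{(g+1)}$, choose a set $L(I)$ of exactly $p-\tau$ colors which contains the colors of these $p-\tau$ edges. For each $(p-\tau)$-set $L$ of colors, the definition of $Q$ gives $s$-sets $S_1(L),\dots,S_Q(L)$ containing $L$ such that any $\tau$ colors lie in one of them. We can therefore choose $c(J)\in[Q]$ so that $S_{c(J)}(L(J^-))$ contains the colors of all $p$ edges belonging to $J$.

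Let $\ell_c(I)$ be the greatest length of a path in $[N']^{(g+2)}$ which ends at $I$ and whose edges $J$ all satisfy $c(J)=c$ and $L(J^-)=L(I)$. Expanding the blocks of such a path gives a path of length $p\,\ell_c(I)$ with colors in $S_c(L(I))$. Hence $\ell_c(I)<n$, and
\[
\Phi(I)=\big(L(I);\ \ell_1(I)+1,\dots,\ell_Q(I)+1\big)
\]
lies in the disjoint union $\cP$ of $K=\binom r{p-\tau}$ copies of the poset $[n]^Q$.

Let $I=J^-$ and $I'=J\setminus\{\min J\}$. If $L(I)\neq L(I')$, then $\Phi(I)$ and $\Phi(I')$ are incomparable. Otherwise, $\ell_{c(J)}(I')>\ell_{c(J)}(I)$. In both cases $\Phi(I')\not\leq\Phi(I)$, so Lemma~\ref{down} applies. Note that $Q\geq2$, because $r>s$. We obtain $N'\leq Kn^Q$ if $g=0$, and $N'\leq T_g(2Kn^{Q-1})$ if $g\geq1$.
\end{proof}

Taking $p=k-1$ gives the upper bound in Theorem~\ref{poly}. Taking $p=s$ gives $g=h$, $\tau=t$, and $Q=\alpha+1$, which proves the upper bounds in Theorems~\ref{height} and~\ref{sharp}.

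\begin{remark}\label{failure}
Shorter blocks are sometimes better. Let $h\geq1$, $s=4h+1$, $t=3h$, and $r=s+2$, so that $h+t=s-1$ and $k=(s+1)^2/4$. For $p=s-1$, we have $g=h$ and $Q=C(4h+3,4h+1,4h)$. Passing to complements, $Q$ is the least number of pairs in $[4h+3]$ such that every triple contains one of them. Two disjoint cliques on $2h+1$ and $2h+2$ vertices show that
\[
Q\leq(2h+1)^2<\binom{3h+2}2=\alpha+1.
\]
Thus $A_k(n;r,s)\leq T_h(O(n^{\alpha-1}))$ for these parameters.
\end{remark}

\section{Proof of Theorem~\ref{poly}}\label{spoly}

We assign $t$-sets of colors to the binary digits in cyclic order. Only the digits whose sets are available to a path can double its length. The lemma allows zeros for later use.

\begin{lemma}\label{cyclic}
Let $1\leq t\leq s<q$ and $\beta=\binom qt/\binom st$. There is a $q$-coloring $\chi$ of the $t$-tuples of nonnegative integers with the following property. If a ruler sequence has terms at most $m$ and no $s$ consecutive zeros, and its blocks of $t$ consecutive terms receive at most $s$ colors, then its length is $O(2^{m/\beta})$.
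\end{lemma}

\begin{proof}
Put $Q=\binom qt$ and $B=\binom st$, and let $F_1,F_2,\dots$ run through $[q]^{(t)}$ with period $Q$. If a tuple has maximum $j>0$, first attained in position $i$, give it the $i$th smallest element of $F_j$. Color the zero tuple arbitrarily.

Fix $S\in[q]^{(s)}$. Let $L_j$ be the greatest length of a ruler sequence with terms at most $j$, no $s$ consecutive zeros, and all blocks colored from $S$. Then $L_0<s$. For $j\geq1$, such a sequence contains $j$ at most once, so $L_j\leq2L_{j-1}+1$. If the term $j$ has at least $t-1$ terms on each side, then the $t$ blocks containing it display all of $F_j$. Hence $L_j\leq L_{j-1}+t$ whenever $F_j\not\subseteq S$.

Exactly $B$ of any $Q$ consecutive sets $F_j$ lie in $S$. Therefore $L_{j+Q}\leq2^B(L_j+Qt)$, and so
\[
L_{j+Q}+2Qt\leq2^B(L_j+2Qt).
\]
It follows that $L_m=O(2^{mB/Q})$.
\end{proof}

Now take $q=r$ and $t=k-1$, and color each edge $\{v_1<\dots<v_k\}$ in $[2^m]^{(k)}$ with $\chi(\delta_1,\dots,\delta_{k-1})$. By~\eqref{ruler} and Lemma~\ref{cyclic}, every path with at most $s$ colors has length $O(2^{m/\beta})$. We may make this less than $n$ while keeping $2^m=\Omega(n^\beta)$. \qed

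\section{Proof of Theorem~\ref{height}}\label{sheight}

Let $N=T_h(m)$ with $m\geq2$. Along a path, let $(a_i)$ be the $s$-ranking from Corollary~\ref{iterate}, and let $(b_i)$ be as in Lemma~\ref{reduce}. The edge $e_i$ determines $a_i,\dots,a_{i+s}$, so we may color by the maximum. This uses $s+1\leq r$ colors.

Suppose that a path of length $E$ receives at most $s$ colors. By~\eqref{peak}, the sequence $a_1,\dots,a_{E+s}$ has no $s$-peak. Corollary~\ref{nopeak} gives $E+1\leq8sm$, and the choice $m=\lfloor n/(8s)\rfloor$ proves the first lower bound.

For the second, put $d_i=\delta(b_i,b_{i+1})$. The edge $e_i$ determines $d_i,\dots,d_{i+t-1}$. Give it the pair consisting of its previous color and $\chi(d_i,\dots,d_{i+t-1})$, where $\chi$ comes from Lemma~\ref{cyclic}. This uses at most $(s+1)q\leq r$ colors. On a path of length $E$ with at most $s$ colors, the first coordinate again forces $b_1,\dots,b_{E+1}$ to consist of two weakly monotone parts. By~\eqref{ruler} and Lemma~\ref{reduce}(a), the sequence $d_1,\dots,d_E$ splits into two ruler sequences, each with no $s$ consecutive zeros and with terms at most $\lceil\log_2(4m)\rceil$. Applying Lemma~\ref{cyclic} to both gives $E=O(m^{1/\beta})$, so we may take $m=\Omega(n^\beta)$. \qed

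\section{Proof of Theorem~\ref{sharp}}\label{ssharp}

Let $n\geq2$, $m=n^\alpha$, and $N=T_h(m)$. It suffices to construct an $r$-coloring of $[N]^{(k)}$ in which every path with at most $s$ colors has length $O(n)$, since we may then rescale $n$.

\subsection{The proof for $r=3$, $s=2$}

If $t=1$, then $\alpha=1$ and Theorem~\ref{height} applies. So let $t=2$ and $\alpha=2$. Each edge determines four consecutive terms of the $2$-ranking from Corollary~\ref{iterate}. Embed $\{0,\dots,4n^2\}$, preserving order, in $[3n]^2$ with the lexicographic order, and write $a_i=(x_i,y_i)$. Consecutive terms are distinct, and if $a_{i-1}>a_i<a_{i+1}$, then $a_{i-1}\neq a_{i+1}$.

For distinct points $a=(x,y)$ and $a'=(x',y')$, define two colors by
\[
\big(\mu(a,a'),\nu(a,a')\big)=\begin{cases}(2,3)&\text{if }x<x',\\ (1,3)&\text{if }x\geq x'\text{ and }y<y',\\ (1,2)&\text{otherwise.}\end{cases}
\]
Put $f_1=x$, $f_2=y$, and $f_3=-x-y$. If this pair omits the color $c$, then $f_c(a)<f_c(a')$.

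Record each ascent of $(a_i)$ as $+$ and each descent as $-$. An edge with terms $a_1,a_2,a_3,a_4$ is colored according to its three signs:
\[
\begin{array}{c|c|c|c|c|c}
{+}{-}{+}&{-}{+}{-}&{-}{+}{+}&{+}{+}{-}&{+}{-}{-}&{-}{-}{+}\\ \hline
\mu(a_2,a_4)&\nu(a_1,a_3)&2&3&1&5-\nu(a_2,a_4)
\end{array}
\]
If the three signs are equal, we use color $1$ when $x_1=x_2=x_3$, color $2$ when $x_1=x_2\neq x_3$, and color $3$ when $x_1\neq x_2$.

Consider a path which misses a color, and split its signs into maximal runs of equal signs. We claim that each run has length $O(n)$. Call a step \emph{flat} if it preserves $x$, and \emph{steep} otherwise. A run has fewer than $3n$ steep steps, and fewer than $3n$ consecutive flat steps. Ignore its last two steps. If color $1$ is missing, no two flat steps are consecutive. If color $2$ is missing, no flat step is followed by a steep one. If color $3$ is missing, there are no steep steps. In each case the claim follows.

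A run of at least two plus signs which is neither the first nor the last run produces the colors $2$ and $3$. Now consider a run of at least two minus signs which is neither the first run nor one of the last two. Its beginning produces color $1$. If the next run has length at least two, it produces $2$ and $3$. If it has length one, we see ${-}{-}{+}$ followed by ${-}{+}{-}$, with colors $5-\nu$ and $\nu$ for the same $\nu\in\{2,3\}$. All three colors appear in either case, so there is no such run.

Discard the first run and the last two, and then any minus sign at either end. This removes $O(n)$ terms, and every remaining minus sign lies between two plus signs. There are two possibilities.

Suppose first that the remaining signs alternate, say $a_1<a_2>a_3<a_4>\cdots$. Then $\mu(a_{2j},a_{2j+2})$ and $\nu(a_{2j},a_{2j+2})$ both appear on the path, except perhaps for the last $j$. If $c$ is the missing color, then $f_c(a_{2j})$ is strictly increasing, and so there are $O(n)$ terms.

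Otherwise, there are two consecutive plus signs, so the missing color is $1$. Whenever $a_{i-1}>a_i<a_{i+1}$, we then have $\mu(a_{i-1},a_{i+1})\neq1$, that is, $x_{i-1}<x_{i+1}$. Delete all such terms $a_i$, which form at most half of the sequence. Along what is left, $x$ is weakly increasing, and it increases strictly across each deletion. Four consecutive terms with the same $x$ would therefore form an edge of color $1$. So at most $9n$ terms are left. This proves (iii). \qed

\subsection{General $r$ and $s$: forcing a period}\label{sync}

From now on $h\geq3$. We say that the edge $e_i$ \emph{sees} a quantity if that quantity is determined by $\delta_i,\dots,\delta_{i+k-2}$. Note that $k-2\geq hs\geq3s$, and that all $\delta_i$ lie in $[T_{h-1}(m)]$.

The \emph{shape} of a tuple $(d_0,\dots,d_j)$ of positive integers records the outcome ($<$, $=$, or $>$) of every comparison between two of its entries, and of every comparison between two of the numbers $\delta(d_a,d_b)$. The number of shapes is bounded in terms of $j$, and the shape of a tuple determines the shapes of its blocks.

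For $p\in[s]$, put $\lambda_p=\min\{2p,s\}$, and let $\sigma_i^p$ be the shape of $(\delta_i,\dots,\delta_{i+\lambda_p})$. Call the window $W_i=(\delta_i,\dots,\delta_{i+2s})$ \emph{$p$-regular} if the word
\[
\Sigma_i^p=\sigma_i^p\,\sigma_{i+1}^p\cdots\sigma_{i+2s-\lambda_p}^p
\]
has period $p$. This word has at least $s+1$ letters, and it depends only on the shape of $W_i$. Call $W_i$ \emph{regular} if it is $p$-regular for some $p\in[s]$, and denote the least such $p$ by $p(W_i)$. We will use the following observation:
\begin{equation}\label{shorter}
\text{if $g\leq p$ and $\Sigma_i^p$ has a period $u\leq s$, then $\Sigma_i^g$ has period $u$.}
\end{equation}
Indeed, since $\lambda_g\leq\lambda_p$ and $u+\lambda_p\leq2s$, two blocks of $W_i$ with $\lambda_g+1$ terms at distance $u$ can be extended in the same way, inside $W_i$, to blocks with $\lambda_p+1$ terms.

\begin{lemma}\label{same}
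If $W_i$ and $W_{i+1}$ are regular, then $p(W_i)=p(W_{i+1})$.
\end{lemma}

\begin{proof}
Suppose that $p=p(W_i)$ and $p'=p(W_{i+1})$ differ, and let $g=\gcd(p,p')$. Then $2g\leq s$, so $\lambda_g=2g$. Also $p+p'\leq2s-g$. By~\eqref{shorter}, the words $\Sigma_i^g$ and $\Sigma_{i+1}^g$ have periods $p$ and $p'$, respectively. They overlap in $2s-2g\geq p+p'-g$ letters, so by Theorem~\ref{FW} the overlap has period $g$. The overlap contains a full period of each word, and hence both words have period $g$. Thus both windows are $g$-regular, although $g<\max\{p,p'\}$. This is a contradiction.
\end{proof}

Number the shapes of the windows which are not regular from $1$ to $Z$, where $Z$ depends only on $s$. Let $z_i$ be the number of the shape of $W_i$, with $z_i=0$ if $W_i$ is regular. If $W_i$ and $W_{i+p}$ have the same shape for some $p\in[s]$, then $W_i$ is $p$-regular. Consequently, equal positive terms of $(z_i)$ are more than $s$ apart.

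The edge $e_i$ sees $z_i,\dots,z_{i+s}$. Call it \emph{regular} if these all vanish. We color every other edge by the maximum of $z_i,\dots,z_{i+s}$.

Each regular edge $e_i$ \emph{marks} a residue class of indices modulo $p=p(W_i)$, as follows. The $p$ rotations of the word $\sigma_i^p\cdots\sigma_{i+p-1}^p$ are distinct. Otherwise $\Sigma_i^p$ would have a period $g<p$, and $W_i$ would be $g$-regular by~\eqref{shorter}. Using a fixed order on shapes, choose $j\in\{i,\dots,i+p-1\}$ so that the rotation starting at $\sigma_j^p$ is lexicographically least. The edge marks the class containing the index of the largest of $\delta_j,\dots,\delta_{j+p-1}$.

\begin{lemma}\label{marks}
However the regular edges are colored, a path with at most $s$ colors has the following properties after $O(1)$ edges are removed from each end. All its edges are regular, and they have the same $p$ and mark the same class. If $i_1<i_2<\cdots$ are the marked indices and $y_j=\delta_{i_j}$, then the shapes $\sigma_{i_j}^p$ are all equal, and $y_j\neq y_{j+1}$ for all $j$.
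\end{lemma}

\begin{proof}
Let the path have length $E$, and suppose that $z_i>0$ for some $i$ with $sZ<i\leq E-sZ$. Starting at $i$, move to a larger term within distance $s$ for as long as possible. After fewer than $Z$ moves we reach an $s$-peak, and~\eqref{peak} gives $s+1$ colors. This is impossible, so after removing $sZ+s$ edges from each end, we may assume that all edges are regular.

By Lemma~\ref{same}, they have a common $p$, and the sequence $(\sigma_i^p)$ has period $p$ along the path. Thus the indices $j$ chosen above all lie in one residue class, and they have the same shape $\sigma_j^p$. Since $\lambda_p\geq p$, this shape determines which of $\delta_j,\dots,\delta_{j+p-1}$ is largest. So all edges mark the same class.

Remove $k$ further edges from each end. All remaining indices now lie well inside the periodic range. The shapes $\sigma_{i_j}^p$ are therefore equal, and the $y_j$ are the maxima of successive blocks of $p$ terms. The union of two adjacent blocks has a unique maximum, so $y_j\neq y_{j+1}$.
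\end{proof}

\subsection{General $r$ and $s$: coloring the regular edges}

We now give a separate rule for each $p\in[s]$. Each rule uses only the marks and the quantities seen by the edge, so it assigns a color to the $k$-set itself. An edge for which the rule does not make sense is colored arbitrarily; no such edge occurs on a path as in Lemma~\ref{marks}. It remains to show that such a path, if it has at most $s$ colors, has length $O(n)$. We ignore $O(1)$ edges at its ends without further comment.

\medskip
\noindent\textbf{Case 1: $2p\leq s$.}
Put $y_j'=\delta(y_j,y_{j+1})$ and $y_j''=\delta(y_j',y_{j+1}')$. Here $\lambda_p=2p$, so the common shape $\sigma_{i_j}^p$ decides how $y_j$ compares with $y_{j+1}$, and how $y_j'$ compares with $y_{j+1}'$. Hence $(y_j)$ is strictly monotone. By~\eqref{ruler}, consecutive terms of $(y_j')$ differ, so $(y_j')$ is strictly monotone as well. Thus $(y_j'')$ is a ruler sequence with terms in $[T_{h-3}(m)]$.

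Set $a_{i_j}=y_j''$, and set $a_i=0$ for unmarked $i$. This is an $s$-ranking. Applying Lemma~\ref{reduce}(c) $h-2$ times gives an $s$-ranking $(a_i^*)$ whose terms are $O(\log m)=O(\log n)$. The terms $a_i^*,\dots,a_{i+s}^*$ depend only on the marks and on $\delta_i,\dots,\delta_{i+(h-1)s+2p}$. Since $(h-1)s+2p\leq hs\leq k-2$, the edge $e_i$ sees them, and we color by their maximum. By~\eqref{peak} and Corollary~\ref{nopeak}, the path has length $O(\log n)$.

\medskip
In the remaining cases $2p>s$. Put
\[
d=s-p\qquad\text{and}\qquad\tau=k-1-hp=t+hd.
\]
The sequence $(y_j)$ is a $1$-ranking. Applying Lemma~\ref{reduce}(c) to it $h-1$ times, with parameter $1$, gives a $1$-ranking $(x_j)$ in $[4m]$, where $x_j$ depends only on $y_j,\dots,y_{j+h-1}$. One more application gives a $1$-ranking $(w_j)$ whose terms are $O(\log n)$, where $w_j$ depends only on $x_j$ and $x_{j+1}$. Since $i_{j+h}=i_j+hp$,
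\begin{equation}\label{sees}
\text{the edge $e_{i_j-u}$ sees $x_j$, $x_{j+1}$, and $w_j$ whenever $0\leq u<\tau$.}
\end{equation}
The $p$ edges $e_{i_j-u}$ with $0\leq u<p$ form the \emph{$j$th group}, and $u$ is the \emph{offset} of such an edge. The groups partition the path, and each edge knows its own offset from the marks.

\medskip
\noindent\textbf{Case 2: $2p>s$ and $\tau>s$.}
The indices $i,\dots,i+s$ include one or two marked indices $i_j$, and by~\eqref{sees} the edge $e_i$ sees the corresponding values $w_j$. Choose the one with the larger value, and give $e_i$ the color $i_j-i+1$. If $w_{j-1}<w_j>w_{j+1}$, then the edges $e_{i_j-s},\dots,e_{i_j}$ receive $s+1$ colors. Hence $(w_j)$ first decreases and then increases, and the path has length $O(\log n)$.

\medskip
\noindent\textbf{Case 3: $p=s$.}
Here $\tau=t$. Identify $[4m]$ with a subset of
\[
\big\{(\xi_1,\dots,\xi_\alpha,-\xi_1-\dots-\xi_\alpha):\ \xi_1,\dots,\xi_\alpha\in[4n]\big\}\subseteq\Z^{\alpha+1}.
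\]
Since $x_j\neq x_{j+1}$, there is a first coordinate $c_j\in[\alpha+1]$ in which $x_{j+1}$ is larger than $x_j$. List the $t$-subsets of $[r-s+t]$ as $F_1,\dots,F_{\alpha+1}$. In the $j$th group, the edges with offsets $0,\dots,t-1$ see $c_j$, and they receive the elements of $F_{c_j}$ in increasing order. The other $s-t$ edges receive the colors $r-s+t+1,\dots,r$.

Every group has exactly $s$ colors, and this set of colors determines $c_j$. So $c_j$ is constant along the path. That coordinate of $x_j$ is strictly increasing, and hence there are $O(n)$ groups.

\medskip
Suppose now that $2p>s$, $d\geq1$, and $\tau=t+hd\leq s$. Under hypothesis (i), this forces $d=1$ and $\tau=s$. So Case 4 completes the proof of (i), and Case 5 completes the proof of (ii).

\medskip
\noindent\textbf{Case 4: hypothesis (i), $p=s-1$, and $\tau=s$.}
Here $t=s-h\leq s-2$, so
\[
\binom{r-2}{s-2}=\binom{r-2}{r-s}\geq\binom{r-s+t}{r-s}=\alpha+1.
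\]
Choose distinct $(s-2)$-subsets $F_1,\dots,F_{\alpha+1}$ of $[r-2]$, and define $c_j$ as in Case 3. In the $j$th group, the edges with offsets $1,\dots,s-2$ receive the elements of $F_{c_j}$ in increasing order. The remaining edge is $e_{i_j}=e_{i_{j+1}-(s-1)}$, which by~\eqref{sees} sees both $w_j$ and $w_{j+1}$. It receives color $r-1$ if $w_j<w_{j+1}$, and color $r$ otherwise.

If the path misses $r-1$ or $r$, then $(w_j)$ is strictly monotone, and the length is $O(\log n)$. Otherwise the path has at most $s-2$ colors from $[r-2]$. Then $c_j$ is constant, and the length is $O(n)$ as before.

\medskip
\noindent\textbf{Case 5: hypothesis (ii), $2p>s$, $d\geq1$, and $\tau\leq s$.}
Here $r=s+1$ and $\alpha=t$. Put $q=t+2d+1$, and note that $q\leq\tau+1\leq r$. Following a construction of Gale~\cite{Gale56}, consider the lattice
\[
\Lambda=\Big\{\xi\in\Z^q:\ \sum_{c=1}^q\xi_cf(c)=0\text{ for every polynomial $f$ of degree at most }2d\Big\},
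\]
which has rank $q-(2d+1)=t$.

Every nonzero $\xi\in\Lambda$ has at least $d+1$ positive coordinates. Indeed, suppose that the set $P$ of its positive coordinates has size at most $d$. Taking $f(c)=\prod_{a\in P}(c-a)^2$ shows that $\xi$ vanishes outside $P$, and then taking $f=1$ shows that $\xi=0$.

Identify $[4m]=[4n^t]$ with a set of points of $\Lambda$ whose coordinates are $O(n)$ in absolute value. At most $q-(d+1)=t+d$ coordinates of $x_{j+1}-x_j$ fail to be positive. Let $F_j$ be the lexicographically first $(t+d)$-subset of $[q]$ containing all of them. Note that $t+d\leq\tau$ and $p=(t+d)+(r-q)$. In the $j$th group, the edges with offsets $0,\dots,t+d-1$ see $F_j$, and they receive its elements in increasing order. The other $r-q$ edges receive the colors $q+1,\dots,r$.

The path misses some color $c$. Necessarily $c\leq q$, and $c$ lies in no $F_j$. So coordinate $c$ of $x_j$ is strictly increasing, and there are $O(n)$ groups. This completes the proof of Theorem~\ref{sharp}. \qed

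\section{Concluding remarks}\label{conclusion}

The tower height of $A_k(n;r,s)$ is now known for all parameters, but the exponent at the top is not. The argument of Section~\ref{sync} needs a window of $2s+1$ terms to remain visible for $s+1$ consecutive edges, which is why it requires $h\geq3$. The cases $(r,s)=(3,2)$ and $(r,t)=(s+1,1)$, the latter covered by Theorem~\ref{height}, suggest that this restriction may be unnecessary.

\begin{question}
Do parts (i) and (ii) of Theorem~\ref{sharp} hold for $h=1$ and $h=2$?
\end{question}

When $h+t<s$ and $r\geq s+2$, blocks of different lengths give towers of the same height, and Remark~\ref{failure} shows that $\alpha$ need not be the right exponent. The covering numbers in Proposition~\ref{upper} are then hypergraph Tur\'an numbers in complementary form. We have no conjecture for the exponent in this range.

Finally, the two bounds in Theorem~\ref{poly} can differ when $k\leq s$.

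\begin{question}
Is $A_3(n;r,s)=\Theta\big(n^{\binom r2/\binom s2}\big)$ for all $r>s\geq3$?
\end{question}

The analogous statement for graphs includes the conjecture of Gowers and Long~\cite{GL21} that $A_2(n;3,2)=\Theta(n^{3/2})$, on which our methods make no progress.

\end{document}
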